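\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\roth}{{[\N]^{\aleph_0}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\cl}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Pytkeev property and $\fp$]{On the critical cardinality\\
of the Pytkeev property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

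\begin{abstract}
We give a short proof of a theorem of Simon and Tsaban: the
pseudo-intersection number $\fp$ is the least size of a set of reals $X$ for
which $C_p(X)$ lacks the Pytkeev property. One lemma about chains replaces the
whole case analysis of the original proof. The Malliaris--Shelah theorem
$\fp=\ft$ is not used.
\end{abstract}

\maketitle

\section{Introduction}

If a sequence converges to a point $y$, then every neighborhood of $y$ contains
one of the countably many tails of the sequence. The following property, due to
Pytkeev \cite{Pyt84}, allows arbitrary infinite sets in place of the tails.

\begin{defn}
We say that a space $Y$ has the \emph{Pytkeev property} when, given $A\sbst Y$
and $y\in\cl{A}\sm A$, some countable family of infinite subsets of $A$ has a
member inside every neighborhood of $y$.
\end{defn}

We consider this property for the space $C_p(X)$ of continuous functions from a
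set $X\sbst\bbR$ to $\bbR$, under pointwise convergence. Translations are
homeomorphisms of this space, so only the zero function $\zero$ needs to be
examined. Its basic neighborhoods are
$$[F;k]=\{f\in C_p(X) : |f(x)|<1/k\mbox{ for all }x\in F\},$$
for finite $F\sbst X$ and $k\in\N=\{1,2,\dots\}$.

In 2005, Sakai asked how small $X$ can be if $C_p(X)$ lacks the Pytkeev
property. Simon and Tsaban \cite{ST} showed that the answer is $\fp$. The bulk
of their proof is a transfinite construction, with separate arguments for
successor stages, for limits of countable cofinality, and for limits of
uncountable cofinality. The construction can now be bypassed by quoting the
equality $\fp=\ft$ of Malliaris and Shelah \cite{MS}, but that is a much harder
theorem, even in its streamlined form \cite{Ulrich}.

The proof below is elementary and has no cases. Like the one in \cite{ST}, it
follows the plan of Rothberger's proof that $\fp=\aleph_1$ implies
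$\ft=\aleph_1$ \cite{Roth}; see also Todor\v{c}evi\'c and Veli\v{c}kovi\'c
\cite{TV}, who adapted this plan to $\sigma$-linked posets. The additional
observation is that the Pytkeev property converts a chain under \emph{almost}
inclusion into a chain of subsets of $\N$ under \emph{true} inclusion. The latter
always has a countable coinitial part. Thus the diagonalization that handles
countable chains handles all chains.

\medskip

We use the notation of \cite{Blass}. The family $\roth$ of infinite subsets of
$\N$ is a subspace of the Cantor space $\{0,1\}^\N$, and so is homeomorphic to a
set of reals. We write $A\as B$ if $A\sm B$ is finite, and ``almost all'' means
all but finitely many. A nonempty family $\cF\sbst\roth$ is \emph{centered} if
its finite subfamilies have infinite intersections, and is a \emph{chain} if any
two of its members are $\as$-comparable. A \emph{pseudo-intersection} of $\cF$ is
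an infinite set $S\sbst\N$ with $S\as A$ for all $A\in\cF$.

The cardinal $\fp$ is the least size of a centered family without a
pseudo-intersection, and $\ft$ is the least length of a $\as$-decreasing sequence
in $\roth$ without one. Countable centered families have pseudo-intersections, so
$\fp$ is uncountable and $\ft$ has uncountable cofinality. A function $g\in\NN$
\emph{dominates} $f\in\NN$ if $f(n)\le g(n)$ for almost all $n$, and $\fb$ is the
least size of a subset of $\NN$ that no single function dominates. The only
other fact we need about these cardinals is the classical inequality
$\ft\le\fb$.\footnote{Here is the usual proof. Let $\kappa<\ft$, and let
$f_\alpha\in\NN$, $\alpha<\kappa$, be increasing. By taking pseudo-intersections
and thinning them out, choose a $\as$-decreasing sequence of infinite sets
$S_\alpha$, $\alpha<\kappa$, with $f_\alpha(m)<m'$ whenever $m<m'$ are in
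$S_\alpha$. Let $S$ be a pseudo-intersection of this sequence, and let $g(n)$ be
the second element of $S$ above $n$. Then $g$ dominates every $f_\alpha$.}

\section{The least cardinality of a counterexample}

\begin{thm}[Simon--Tsaban]\label{main}
The least cardinality of a set $X\sbst\bbR$ for which $C_p(X)$ fails to have the
Pytkeev property is $\fp$.
\end{thm}

We first dispose of the topology, by known arguments. The lower bound comes from
the fact that $C_p(X)$ is Fr\'echet when $|X|<\fp$ (see \cite{GM, GN}).

\begin{lem}\label{lower}
If $X\sbst\bbR$ and $|X|<\fp$, then $C_p(X)$ has the Pytkeev property.
\end{lem}
\begin{proof}
Let $\zero\in\cl{A}\sm A$. For each $k$ and each finite union $U$ of open
intervals with rational endpoints, choose, if possible, one $f\in A$ with
$|f|<1/k$ on $U\cap X$. The chosen functions form a countable set $D$. By
continuity of the members of $A$, the set $D$ meets every $[F;k]$. Since
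$\zero\notin D$, the sets $D\cap[F;k]$ are infinite and form a centered family on
$D$. There are fewer than $\fp$ of them, so they have a pseudo-intersection
$S\sbst D$. Every neighborhood of $\zero$ contains one of the countably many
cofinite subsets of $S$.
\end{proof}

\begin{defn}
A \emph{$\pi$-base} for $\cF\sbst\roth$ is a family of infinite subsets of $\N$
such that every member of $\cF$ contains one of them.
\end{defn}

The next lemma uses a slight variant of the functions employed in \cite{ST}.

\begin{lem}\label{translate}
If $X\sbst\roth$ is centered and $C_p(X)$ has the Pytkeev property, then the
family $X$ has a countable $\pi$-base.
\end{lem}
\begin{proof}
For $k\in\N$, define $h_k\in C_p(X)$ by
$$h_k(x)=\begin{cases}1/k & k\in x,\\ 1 & k\notin x.\end{cases}$$
No $h_k$ is $\zero$. As $X$ is centered, $\zero$ is in the closure of
$A=\{h_k : k\in\N\}$. Let $A_1,A_2,\dots\sbst A$ be infinite sets given by the
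Pytkeev property. The sets $B_n=\{k : h_k\in A_n\}$ are infinite. For each
$x\in X$ there is $n$ with $A_n\sbst[\{x\};1]$, and then $B_n\sbst x$.
\end{proof}

\section{From countable $\pi$-bases to pseudo-intersections}

The following lemma is the main step.

\begin{lem}\label{chain}
Let $\cH\sbst\roth$ be closed under finite intersections. Assume that $|\cH|<\fb$
and that $\cH$ has a countable $\pi$-base. Then every chain $\cT\sbst\cH$ has a
pseudo-intersection $S$ such that $\cH\cup\{S\}$ is centered.
\end{lem}
\begin{proof}
List the $\pi$-base as $B_1,B_2,\dots$, with each member repeated infinitely
often. For each $H\in\cH$, the set
$$I(H)=\{n : B_n\as H\}$$
is infinite. Moreover, $H\as K$ implies $I(H)\sbst I(K)$. Thus
$\{I(T) : T\in\cT\}$ is linearly ordered by true inclusion, and
$I\mapsto\sum_{n\in I}2^{-n}$ embeds this order into $\bbR$. It therefore has
members $I_1\supseteq I_2\supseteq\cdots$, not necessarily distinct, such that
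every $I(T)$, $T\in\cT$, contains some $I_n$. As $\cH$ is closed under finite
intersections, all sets $I(H)\cap I_n$ are infinite.

For $H\in\cH$ and $n\in\N$, choose $f_H(n)$ so large that:
\begin{enumerate}
\item $I(H)\cap I_n$ meets the interval $[n,f_H(n)]$;
\item if $n\in I(H)$, then all elements of $B_n$ above $f_H(n)$ belong to $H$.
\end{enumerate}
Let $g$ dominate all the functions $f_H$. Pick $x_1<x_2<\cdots$ with $x_n\in B_n$
and $x_n>g(n)$, and put
$$J=\bigcup_{n\in\N}\bigl(I_n\cap[n,g(n)]\bigr),\qquad S=\{x_n : n\in J\}.$$
Since the sets $I_n$ decrease, $J\as I_n$ for all $n$, and so $J\as I(T)$ for all
$T\in\cT$. For each $H\in\cH$, the set $J\cap I(H)$ is infinite by (1), and
$x_n\in H$ for almost all $n\in I(H)$ by (2). Hence $S\as T$ for all $T\in\cT$,
and $S\cap H$ is infinite for all $H\in\cH$.
\end{proof}

\begin{prop}\label{upper}
Let $\kappa$ be an infinite cardinal. If every centered family of size at most
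$\kappa$ has a countable $\pi$-base, then $\kappa<\fp$.
\end{prop}
\begin{proof}
If a $\as$-decreasing sequence of length $\ft$ has a countable $\pi$-base, then
one member of the $\pi$-base is contained in cofinally many terms, and is
therefore a pseudo-intersection of the sequence. Thus $\kappa<\ft\le\fb$.

Let $\cF$ be a centered family of size at most $\kappa$, and list it, possibly
with repetitions, as $\{A_\alpha : \alpha\le\kappa\}$. We choose a
$\as$-decreasing sequence of sets $T_\alpha\sbst A_\alpha$, $\alpha\le\kappa$,
keeping $\cF\cup\{T_\beta : \beta\le\alpha\}$ centered. Start with $T_0=A_0$. For
$\alpha>0$, let $\cH$ be the closure of the centered family
$\cF\cup\{T_\beta : \beta<\alpha\}$ under finite intersections. As
$|\cH|\le\kappa$, Lemma \ref{chain} gives a pseudo-intersection $S$ of
$\{T_\beta : \beta<\alpha\}$ with $\cH\cup\{S\}$ centered. Since $A_\alpha\in\cH$,
we may take $T_\alpha=S\cap A_\alpha$.

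The last set, $T_\kappa$, is a pseudo-intersection of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{upper} with $\kappa=\fp$, some centered family $X\sbst\roth$
of size at most $\fp$ has no countable $\pi$-base. By Lemma \ref{translate},
$C_p(X)$ lacks the Pytkeev property. By Lemma \ref{lower}, there is no such set of
reals of size less than $\fp$.
\end{proof}

\begin{rem}
The two uses of $g$ in Lemma \ref{chain} are familiar separately. The diagonal set
$J$ is the standard device for countable chains \cite[Section 6]{Blass}, and
cutting off the sets $B_n$ at $g(n)$ appears in the uncountable cofinality case of
\cite{ST}. Passing to the index sets $I(H)$ makes a single construction work
whatever the order type of $\cT$. This removes the three subcases needed in
\cite{ST} at countable cofinality, and also the rearranging of partitions and the
disjoint refinement needed at uncountable cofinality.
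\end{rem}

One cannot shorten the proof by taking for $X$ an arbitrary centered family
without a pseudo-intersection. Assuming $\fp=\fc$, there is such a family for which
$C_p(X)$ does have the Pytkeev property: take the complements of the members of
the set constructed by Bardyla, \v{S}upina and Zdomskyy in the proof of
\cite[Theorem 2.1]{BSZ}.

\end{document}
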